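\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Theoremm}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\def\k{\Bbbk}
\def\O{\mathcal O}
\def\g{\mathfrak g}
\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}

\title[Reduced traces and the centre]{Reduced traces and the centre of the reduced enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

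\begin{document}

\begin{abstract}
Let $\g$ be the Lie algebra of a reductive group in very good characteristic $p>2$. By theorems of Mirkovi\'c--Rumynin and Topley, the centre of $U(\g)$ maps onto the centre of $U_\chi(\g)$ exactly when $\chi$ is regular. We give a short proof, based on one identity for the reduced trace. The argument shows that, for any unimodular restricted Lie algebra, this map is onto exactly when all simple $U_\chi(\g)$-modules have the largest possible dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be an algebraically closed field of characteristic $p>2$. Let $G$ be a connected reductive group over $\k$ of rank $\ell$, such that $[G,G]$ is simply connected and $p$ is very good for $G$, and put $\g=\Lie(G)$. Each $\chi\in\g^*$ determines a finite dimensional quotient $U_\chi(\g)$ of $U(\g)$, the reduced enveloping algebra. The quotient map restricts to a homomorphism between the centres,
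$$\varphi_\chi: Z(\g)\longrightarrow Z_\chi(\g).$$
We say that $\chi$ is regular if $\g_\chi=\{x\in\g:\chi([x,\g])=0\}$ has dimension $\ell$. The purpose of this article is to give a short proof of the following result.

\begin{Theoremm}
The map $\varphi_\chi$ is surjective if and only if $\chi$ is regular.
\end{Theoremm}

Surjectivity for regular $\chi$ is due to Mirkovi\'c and Rumynin \cite{MR}. Premet found that it fails for $\chi=0$ (see \cite[\S3.17]{BG}), and Topley \cite{To} proved that it fails for every non-regular $\chi$. Topley's proof starts from Premet's example and Veldkamp's description of $Z(\g)$. It reaches the general case by means of the Kac--Weisfeiler equivalence, decomposition classes, Lusztig--Spaltenstein induction and the semicontinuity of $\dim Z_\chi(\g)$.

Our argument works with one $\chi$ at a time. Since $U_\chi(\g)$ is a symmetric algebra, the character of a simple module $L$ is represented by a central element $c_L$. If $c_L$ comes from $Z(\g)$, then this character must kill every element of $U(\g)$ of reduced trace zero. We test it on
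$$u^p-\trd(u)^{p-1}u.$$
The outcome is that $\varphi_\chi$ can be surjective only when all simple $U_\chi(\g)$-modules have maximal dimension. For non-regular $\chi$, induction from a minimal parabolic subalgebra produces a smaller module.

The new step is this test, Proposition~\ref{key}, together with its consequence in Theorem~\ref{general}. The other ingredients are known. Detecting simple modules through $p$-th powers modulo commutators is an idea of Brauer, developed for symmetric algebras by K\"ulshammer \cite{Ku}. The closest earlier work on the Lie-theoretic side is that of Brown and Gordon \cite[\S3.15]{BG}, who identify the regular $\chi$ as those whose simple modules all have maximal dimension. We reprove the half of their statement concerning non-regular $\chi$. For regular $\chi$ we quote the dimension of the simple modules, but nothing about $Z_\chi(\g)$.

Section~\ref{prelim} recalls the reduced trace and the symmetric form. Section~\ref{lifting} gives the criterion for surjectivity, and Section~\ref{proof} applies it to reductive groups.

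\section{Notations and preliminaries}\label{prelim}

In this section and the next, $\g$ may be any finite dimensional restricted Lie algebra over $\k$ which is \emph{unimodular}, meaning that $\tr(\ad x)=0$ for all $x\in\g$.

We abbreviate $U=U(\g)$ and $Z=Z(\g)$, and fix a basis $y_1,\dots,y_m$ of $\g$. The $p$-centre $R\subseteq Z$ is the polynomial algebra on the elements $y_i^p-y_i^{[p]}$. The monomials $y^a=y_1^{a_1}\cdots y_m^{a_m}$ with $0\le a_i<p$ form an $R$-basis of $U$, and we write $|a|=\sum a_i$. We have $U_\chi(\g)=U/I_\chi U$, where $I_\chi$ is the maximal ideal of $R$ generated by all $x^p-x^{[p]}-\chi(x)^p$ with $x\in\g$.

The character of a finite dimensional $U$-module $V$ is the linear form $\tr_V:U\to\k$ recording the trace of the action. It satisfies
$$\tr_V(u^p)=\tr_V(u)^p,\qquad \tr_V=\sum_L\,[V:L]\tr_L,$$
where $L$ runs over the simple modules up to isomorphism and $[V:L]$ is the composition multiplicity. By the density theorem the forms $\tr_L$ are linearly independent.

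We use the following classical theorem of Zassenhaus \cite{Za}.

\begin{Theorem}\label{zass}
The ring $Z$ is an integrally closed domain, and $D:=U\otimes_R\Frac(R)$ is a division algebra with centre $F:=\Frac(Z)$. We have $\dim_FD=d^2$, where $d$ is a power of $p$ and is the largest dimension of a simple $U$-module.
\end{Theorem}

Fix an isomorphism $D\otimes_F\overline F\cong\Mat_d(\overline F)$. The matrix trace restricts to the \emph{reduced trace} $\trd:D\to F$. From the corresponding properties of matrices, it is $F$-linear, its kernel is the span $[D,D]$ of the commutators, and $\trd(u^p)=\trd(u)^p$. Since $Z$ is integrally closed and $U$ is finite over $Z$, we have $\trd(U)\subseteq Z$ \cite[Theorem~10.1]{Re}.

The next two lemmas are well known; compare \cite{BY} for the first and \cite{Sc,FP} for the second. We include their proofs.

\begin{Lemma}\label{module}
For every $\k$-algebra homomorphism $\theta:Z\to\k$ there is a $d$-dimensional $U$-module $M_\theta$ on which $Z$ acts through $\theta$, and whose character is $\theta\circ\trd$.
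\end{Lemma}

\begin{proof}
As $\k$ is algebraically closed, $\theta$ extends to a homomorphism $\O\to\k$, where $\O\supseteq Z$ is a valuation ring of $\overline F$ \cite[Theorem~5.21]{AM}. Let $\Lambda\subseteq\overline F^{\,d}$ be the $\O$-span of $U\cdot\O^d$. It is $U$-stable, finitely generated over $\O$ and torsion free, so it is free over $\O$. Its rank is $d$, and each $u\in U$ acts on it with trace $\trd(u)$. Take $M_\theta=\Lambda\otimes_\O\k$.
\end{proof}

Let $\tau:U\to R$ be the $R$-linear map extracting the coefficient of $y_1^{p-1}\cdots y_m^{p-1}$, and let $\tau_\chi:U_\chi(\g)\to\k$ be its reduction modulo $I_\chi$.

\begin{Lemma}\label{form}
We have $\tau([U,U])=0$, and the bilinear form $(u,v)\mapsto\tau_\chi(uv)$ on $U_\chi(\g)$ is non-degenerate.
\end{Lemma}

\begin{proof}
Put $k=(p-1)m$. Since $y_i^p\in R+\g$, an ordered monomial having an exponent at least $p$ is an $R$-combination of basis monomials of smaller degree. So if $u$ has PBW degree at most $k$, then $\tau(u)$ is the coefficient of $y_1^{p-1}\cdots y_m^{p-1}$ in the image of $u$ in $S^k(\g)$.

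For $x\in\g$ it follows that $\tau([x,y^a])$ is zero when $|a|<k$, and equals $(p-1)\tr(\ad x)=0$ when $|a|=k$. As $\g$ generates $U$, the first claim follows.

Given $0\neq u=\sum u_ay^a\in U_\chi(\g)$, choose $a$ with $u_a\ne0$ and $|a|$ maximal. Then $\tau_\chi(u\,y_1^{p-1-a_1}\cdots y_m^{p-1-a_m})=u_a\neq0$.
\end{proof}

\section{Lifting central elements}\label{lifting}

Let $L$ be a simple $U_\chi(\g)$-module. By Lemma~\ref{form} there is a unique $c_L\in U_\chi(\g)$ such that
$$\tau_\chi(c_Lu)=\tr_L(u)\qquad\text{for all }u\in U_\chi(\g).$$
It is central, because $\tau_\chi(c_Luv)=\tau_\chi(c_Lvu)=\tau_\chi(uc_Lv)$ for all $u,v$.

\begin{Proposition}\label{key}
Let $\theta:Z\to\k$ be the central character of $L$, and suppose that $c_L\in\varphi_\chi(Z)$. Then $[M_\theta:L]$ is prime to $p$, and every other simple module has multiplicity divisible by $p$ in $M_\theta$.
\end{Proposition}

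\begin{proof}
Write $c_L=\varphi_\chi(z)$ and $M=M_\theta$. For $u\in U$ consider
$$w=u^p-\trd(u)^{p-1}u\in U.$$
Its reduced trace is zero, so $w\in[D,D]$. Clearing denominators gives $rw\in[U,U]$ for some non-zero $r\in R$. As $z$ is central, $r\tau(zw)=\tau(zrw)=0$, and therefore $\tau(zw)=0$. Reducing modulo $I_\chi$ we obtain $\tr_L(w)=0$.

The central element $\trd(u)$ acts on $L$ by the scalar $\theta(\trd(u))=\tr_M(u)$. Thus the equation $\tr_L(w)=0$ reads
$$\tr_L(u)^p=\tr_M(u)^{p-1}\tr_L(u).$$
In particular $\Ker\tr_M\subseteq\Ker\tr_L$. So $\tr_L$, which is non-zero, is a scalar multiple of $\tr_M=\sum_{L'}[M:L']\tr_{L'}$. The claim follows from the linear independence of the $\tr_{L'}$.
\end{proof}

\begin{Theorem}\label{general}
Let $\g$ be a unimodular restricted Lie algebra and $\chi\in\g^*$. Then $\varphi_\chi$ is surjective if and only if every simple $U_\chi(\g)$-module has dimension $d$.
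\end{Theorem}

\begin{proof}
Suppose that $\varphi_\chi$ is surjective, and let $L$ be a simple $U_\chi(\g)$-module with central character $\theta$. Any composition factor $L'$ of $M_\theta$ is also a $U_\chi(\g)$-module with central character $\theta$. Applying Proposition~\ref{key} to both $L$ and $L'$ gives $L'\cong L$. Hence $d=[M_\theta:L]\dim L$, with $[M_\theta:L]$ prime to $p$. Since $d$ is a power of $p$, we conclude that $\dim L=d$.

The converse is a standard property of Azumaya algebras (compare \cite[\S2.7]{BG}), and can be seen directly as follows. It suffices to prove surjectivity after localising at each maximal ideal $\m=\Ker\theta$ of $Z$ containing $I_\chi$. By hypothesis the $d$-dimensional $U_\chi(\g)$-module $M_\theta$ is simple, so some $a_1,\dots,a_{d^2}\in U$ act as a basis of $\End_\k M_\theta$. Modulo $\m$, the matrix $(\trd(a_ia_j))$ is the Gram matrix of the trace form of $\End_\k M_\theta$, so it is invertible over $Z_\m$. Thus the $a_i$ form an $F$-basis of $D$, and the dual basis, defined by $\trd(a_ib_j)=\delta_{ij}$, lies in $U_\m$. We have
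$$\sum_i a_iub_i=\trd(u)\qquad\text{for all }u\in D,$$
since the left side is independent of the choice of dual bases, and can be computed over $\overline F$ using matrix units. Put $v=a_1b_1$, so that $\trd(v)=1$. If $c\in U$ is central modulo $I_\chi U$, then
$$c=c\sum_i a_ivb_i\equiv\sum_i a_icvb_i=\trd(cv)\pmod{I_\chi U_\m}.$$
The right side lies in $Z_\m$, as required.
\end{proof}

\section{The proof of the main theorem}\label{proof}

We return to the group $G$ of the introduction, and write $N$ for the number of positive roots. Since $\det\circ\Ad$ is trivial on $G$, the Lie algebra $\g$ is unimodular. We quote the following result on dimensions.

\begin{Theorem}\label{dims}
The largest dimension of a simple $\g$-module is $p^N$. If $\chi$ is regular, then every simple $U_\chi(\g)$-module has this dimension.
\end{Theorem}

The upper bound comes from the baby Verma modules. The second assertion goes back to Friedlander and Parshall \cite{FP}, and is the regular case of Premet's theorem \cite{Pr}. See \cite[\S\S6--7]{Ja1} for both statements under our hypotheses. Only the first assertion is needed for non-regular $\chi$.

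We also use three standard facts about $G$.
\begin{enumerate}
\item There is a non-degenerate $G$-invariant symmetric form $(\cdot,\cdot)$ on $\g$ \cite[\S6]{Ja1}.
\item For $x\in\g$ the centraliser $\g_x$ equals $\Lie C_G(x)$, and $C_G(x)$ is a Levi subgroup if $x$ is semisimple \cite[Lemma~3.2]{BG}.
\item In the Lie algebra of a Levi subgroup $H$, a linear combination of positive root vectors in which every simple root of $H$ occurs has a centraliser in $H$ of dimension $\ell$ \cite[\S6.7]{Ja2}.
\end{enumerate}
The next lemma is a variant of the argument in \cite[\S3.15]{BG}.

\begin{Lemma}\label{small}
If $\chi$ is not regular, then $U_\chi(\g)$ has a module of dimension $p^{N-1}$.
\end{Lemma}

\begin{proof}
Write $\chi=(x,\cdot)$, let $x=x_s+x_n$ be the Jordan decomposition, and put $H=C_G(x_s)$. Choose a maximal torus $T$ and a Borel subgroup $B\supseteq T$ so that $x_s\in\Lie T$, the Levi subgroup $H$ is standard, and $x_n$ is a combination of positive root vectors $e_\beta$ of $H$. Since
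$$\dim C_H(x_n)=\dim C_G(x)=\dim\g_\chi\neq\ell,$$
there is a simple root $\alpha$ of $H$ such that $e_\alpha$ does not occur in $x_n$.

Let $\b=\Lie B$, with nilradical $\n$, and normalise $h_\alpha=[e_\alpha,e_{-\alpha}]$ to be the coroot. The parabolic subalgebra $\p=\k e_{-\alpha}+\b$ contains the restricted ideal
$$\a=\k e_{-\alpha}+\k h_\alpha+\n,$$
and $\p/\a$ is abelian. We have $\chi(\n)=0$ because $x\in\b$, and $\chi(e_{-\alpha})=0$ by the choice of $\alpha$. Moreover
$$\chi(h_\alpha)=(x_s,h_\alpha)=([x_s,e_\alpha],e_{-\alpha})=0.$$
So $\chi(\a)=0$, and $U_\chi(\p)$ has the non-zero commutative quotient $U_\chi(\p/\a)$. It therefore has a one-dimensional module $E$. The induced module $U_\chi(\g)\otimes_{U_\chi(\p)}E$ has dimension $p^{\dim\g/\p}=p^{N-1}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Theorems~\ref{zass} and~\ref{dims} we have $d=p^N$. So, by Theorem~\ref{general}, the map $\varphi_\chi$ is surjective if and only if every simple $U_\chi(\g)$-module has dimension $p^N$. This condition holds for regular $\chi$ by Theorem~\ref{dims}, and fails for all other $\chi$ by Lemma~\ref{small}.
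\end{proof}

\begin{Remark}
The proof locates central elements outside the image of $\varphi_\chi$. If a simple $U_\chi(\g)$-module has dimension less than $d$, then $c_L\notin\varphi_\chi(Z(\g))$ for at least one simple module $L$ with the same central character.
\end{Remark}

\begin{thebibliography}{MR}

\bibitem[AM]{AM} M.~F.~Atiyah and I.~G.~Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[BG]{BG} K.~A.~Brown and I.~Gordon, The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras, \emph{Math. Z.} \textbf{238} (2001), 733--779.

\bibitem[BY]{BY} K.~A.~Brown and M.~T.~Yakimov, Azumaya loci and discriminant ideals of PI algebras, \emph{Adv. Math.} \textbf{340} (2018), 1219--1255.

\bibitem[FP]{FP} E.~M.~Friedlander and B.~J.~Parshall, Modular representation theory of Lie algebras, \emph{Amer. J. Math.} \textbf{110} (1988), 1055--1093.

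\bibitem[Ja1]{Ja1} J.~C.~Jantzen, Representations of Lie algebras in prime characteristic, in \emph{Representation theories and algebraic geometry}, Kluwer, 1998, 185--235.

\bibitem[Ja2]{Ja2} J.~C.~Jantzen, Nilpotent orbits in representation theory, in \emph{Lie theory}, Progr. Math. \textbf{228}, Birkh\"auser, 2004, 1--211.

\bibitem[Ku]{Ku} B.~K\"ulshammer, Bemerkungen \"uber die Gruppenalgebra als symmetrische Algebra, \emph{J. Algebra} \textbf{72} (1981), 1--7.

\bibitem[MR]{MR} I.~Mirkovi\'c and D.~Rumynin, Centers of reduced enveloping algebras, \emph{Math. Z.} \textbf{231} (1999), 123--132.

\bibitem[Pr]{Pr} A.~Premet, Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture, \emph{Invent. Math.} \textbf{121} (1995), 79--117.

\bibitem[Re]{Re} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Sc]{Sc} J.~R.~Schue, Symmetry for the enveloping algebra of a restricted Lie algebra, \emph{Proc. Amer. Math. Soc.} \textbf{16} (1965), 1123--1124.

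\bibitem[To]{To} L.~W.~Topley, Harish-Chandra invariants and the centre of the reduced enveloping algebra, arXiv:1602.08584.

\bibitem[Za]{Za} H.~Zassenhaus, The representations of Lie algebras of prime characteristic, \emph{Proc. Glasgow Math. Assoc.} \textbf{2} (1954), 1--36.

\end{thebibliography}

\end{document}
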